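\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Spec}{Spec}

\title{\bf A stable splitting theorem, and uniqueness of tensor decompositions beyond the Lovitz--Petrov bound}
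\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lovitz and Petrov proved that a connected set of product tensors with ranks $d_1,\dots,d_m$ in its subsystems spans at least $\sum_j(d_j-1)+1$ dimensions, and deduced a generalization of Kruskal's theorem. We describe the sets that exceed this bound by at most $g$. If $m\ge3$ and the matroid of each subsystem has connectivity at least $9g+3$, then in the $j$-th subsystem all but $3g$ of the points lie on an irreducible curve of degree at most $d_j-1+g$. The degree bound is sharp, and the connectivity requirement is optimal up to a constant factor. As a consequence, the inequalities of Kruskal and of Lovitz and Petrov can be relaxed by an amount linear in the connectivity, unless such a curve is present in every subsystem. This also yields a strictly stronger uniqueness criterion that depends only on the ranks of subsets. The results hold over every field.
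\end{abstract}

\section{Introduction}

Let $\V_1,\dots,\V_m$ be vector spaces over a field $\F$, called \emph{subsystems}, and write $[n]=\{1,\dots,n\}$. Consider \emph{product tensors}
\[
x_a=x_{a,1}\otimes\dots\otimes x_{a,m}\ne0,\qquad a\in[n].
\]
Their sum is a \emph{unique tensor rank decomposition} if no other multiset of at most $n$ product tensors has the same sum. For $S\subseteq[n]$, let
\[
Z_j^S=\{x_{a,j}:a\in S\},\qquad d_j^S=\dim\spn Z_j^S,
\]
where $Z_j^S$ is a multiset. We drop the superscript when $S=[n]$. The dimension of the span of a multiset $Z$ is its \emph{rank} $\rk Z$. We say that $Z$ is in \emph{general position} if any $\rk Z$ of its members are linearly independent.

\subsection{The Lovitz--Petrov criterion, and a generalization}

Define
\[
g_S=2|S|-\sum_{j=1}^m(d_j^S-1)-2 .
\]
The following criterion contains Kruskal's theorem~\cite{Kru}.

\begin{theorem}[{\cite[Theorem 2]{LP}}]\label{LPunique}
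Let $n\ge2$ and $m\ge3$. If $g_S<0$ whenever $|S|\ge2$, then $\sum_a x_a$ is a unique tensor rank decomposition.
\end{theorem}

Derksen~\cite{Der} showed that uniqueness can fail as soon as $g_{[n]}=0$. Such examples are obtained by placing the points on a rational normal curve in each subsystem. We prove that, for well-connected configurations, curves of low degree remain the only obstruction throughout a range beyond this threshold. We need two definitions.

\begin{definition}
A multiset $Z$ of non-zero vectors is \emph{$K$-linked} if $|Z|\ge2K$ and
\[
\rk F+\rk(Z\setminus F)-\rk Z\ \ge\ \min\{|F|,\ |Z\setminus F|,\ K\}\qquad\text{for all }F\subseteq Z.
\]
\end{definition}

Apart from the condition on $|Z|$, this says that the matroid of $Z$ is $(K+1)$-connected in the sense of Tutte. It implies that any $K$ members of $Z$ are independent, and that deleting them does not lower the rank. A set of $n$ vectors of rank $d$ in general position is $\min\{d,n-d\}$-linked.

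\begin{definition}
Let $g\ge0$. A multiset $Z$ of rank $d$ is \emph{$g$-near a curve} if, over the algebraic closure of $\F$, some irreducible curve in $\PP(\spn Z)$ of degree at most $d-1+g$ contains all but at most $3g$ of the points of $Z$.
\end{definition}

\begin{theorem}[Generalization of the Lovitz--Petrov criterion]\label{unique}
Let $n\ge2$ and $m\ge3$. Suppose that for every $S\subseteq[n]$ with $|S|\ge2$ and $g_S\ge0$, the multisets $Z_1^S,\dots,Z_m^S$ are $(9g_S+3)$-linked, and at least one of them is not $g_S$-near a curve. Then $\sum_ax_a$ is a unique tensor rank decomposition.
\end{theorem}

Theorem~\ref{LPunique} is the case in which there is no such $S$. For vectors in general position, one condition suffices.

\begin{cor}\label{general}
Let $m\ge3$, let each $Z_j$ be in general position, and suppose that
\[
2n=\sum_{j=1}^m(d_j-1)+2+g,\qquad g\ge0,\qquad \min_j\min\{d_j,n-d_j\}\ge9g+3 .
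\]
Then $\sum_ax_a$ is a unique tensor rank decomposition, unless every $Z_j$ is $g$-near a curve.
\end{cor}

\subsection{A stable splitting theorem}

A multiset $E$ of non-zero vectors \emph{splits} if $\spn E=\spn F\oplus\spn(E\setminus F)$ for some non-empty proper $F\subseteq E$, and is \emph{connected} otherwise. Lovitz and Petrov derive Theorem~\ref{LPunique} from their main result:

\begin{theorem}[{Splitting theorem \cite[Theorem 4]{LP}}]\label{LPsplit}
Let $n,m\ge2$. If $E=\{x_a:a\in[n]\}$ is connected, then $\dim\spn E\ge\sum_j(d_j-1)+1$.
\end{theorem}

Our main result treats the sets that come within $g$ of this bound.

\begin{theorem}[Stable splitting theorem]\label{main}
Let $m\ge3$ and $g\ge0$, and let $E=\{x_a:a\in[n]\}$ satisfy
\[
\dim\spn E\le\sum_{j=1}^m(d_j-1)+1+g .
\]
Suppose that $Z_1,\dots,Z_m$ are $(9g+3)$-linked. Then either $E$ splits, or every $Z_j$ is $g$-near a curve $\Gamma_j$. In the second case, the curves can be chosen so that
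\begin{equation}\label{degrees}
\sum_{j\in I}(\deg\Gamma_j-d_j+1)\le g\qquad\text{for every }I\subseteq[m]\text{ with }|I|=m-2 .
\end{equation}
\end{theorem}

The idea of the proof is as follows. On a curve of genus at most $g$, the functions with at most simple poles on a set $S$ form a space of dimension at least $|S|+1-g$. We find a space of this size by linear algebra, without knowing that a curve exists. For an extremal choice of $S$, a large subspace of it acts by commuting operators on a module, and the joint eigenvectors of these operators trace out the curve. We carry this out in Section~\ref{sec:curve}, and deduce Theorems~\ref{main} and~\ref{unique} in Sections~\ref{sec:main} and~\ref{sec:unique}.

\subsection{Further consequences, and limitations}

A curve of low degree meets a hyperplane in few points. Linear dependencies can therefore certify uniqueness, and Corollary~\ref{ranks} strengthens Theorem~\ref{LPunique} using only the numbers $d_j^S$.

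In Section~\ref{sec:sharp} we show that~\eqref{degrees} is sharp, and that $9g+3$ cannot be replaced by $g+2$. We have not determined the optimal connectivity. For $d\times d\times d$ tensors, Corollary~\ref{general} covers $g\le(d-7)/17$. Section~\ref{sec:compare} compares our results with earlier work.

\section{Mathematical preliminaries}

Extending scalars changes neither ranks nor vanishing sums, so from now on $\F$ is algebraically closed. A \emph{general} element is one taken from a suitable dense Zariski open set.

A \emph{code} on a finite set $E$ is a subspace $L\subseteq\F^E$. Vectors $(z_q)_{q\in E}$ define the code of all words $(f(z_q))_{q\in E}$ with $f$ linear. Conversely, the \emph{vectors of $L$} are the evaluation functionals in $L^*$, and $\rk_LF=\dim L|_F$ is the rank of those indexed by $F$. We write $LL'$ for the span of all coordinatewise products, $L^\perp$ for the orthogonal complement under the standard bilinear form, $L(-S)$ for the words vanishing on $S$, and $\one_F$ for the indicator of $F$. Products of codes correspond to tensor products of vectors. The vectors of $L$ split along $F$ if and only if $\one_FL\subseteq L$.

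Let $X\subseteq E$. We call $L$ \emph{$K$-heavy on $X$} if each non-zero word is non-zero at more than $K$ points of $X$. We call $L$ \emph{$K$-linked on $X$} if the vectors indexed by $X$ span $L^*$ and are $K$-linked. The second property implies the first.

A tuple of codes $(L_0,\dots,L_m)$ is a \emph{relation} if $\one_E\perp L_0\cdots L_m$. A set $F$ is \emph{null} if $\one_F\perp L_0\cdots L_m$. The relation is \emph{irreducible} if $|E|\ge2$ and no non-empty proper subset is null. In that case each $L_j$ contains a nowhere zero word. The \emph{excess} of the relation is $|E|-2-\sum_{j}(\dim L_j-1)$.

\begin{lemma}\label{enlarge}
Let $(L_0,\dots,L_m)$ be an irreducible relation of excess $g$. Then:
\begin{enumerate}[(1)]
\item $g\ge0$.
\item The code $\tilde L_j=(\prod_{i\ne j}L_i)^\perp\supseteq L_j$ has dimension at most $\dim L_j+g$.
\item If $L,L'$ are products of disjoint subfamilies of the $L_j$, then $\dim LL'\ge\dim L+\dim L'-1$.
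\end{enumerate}
\end{lemma}
\begin{proof}
The associated product tensors sum to zero, and no proper subsum vanishes. They are therefore connected and dependent, so Theorem~\ref{LPsplit} gives (1). Replacing $L_j$ by $\tilde L_j$ gives another irreducible relation, whence (2). If $\one_FLL'\subseteq LL'$, then $F$ is null. Thus the vectors of $LL'$ are connected, and Theorem~\ref{LPsplit} gives (3).
\end{proof}

The next fact is standard in the theory of matrix spaces (see~\cite{Fla}).

\begin{lemma}\label{perturb}
Let $M,M'$ be linear maps between the same finite-dimensional spaces, and let $k$ be the rank of the map $\ker M\to\operatorname{coker}M$ induced by $M'$. Then $M+\tau M'$ has rank at least $\operatorname{rank}M+k$ for general $\tau\in\F$.
\end{lemma}
\begin{proof}
Choose bases in which $M=\left(\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right)$. Adjoin to $I$ the rows and columns of a non-zero $k\times k$ minor of the lower right block of $M'$. The resulting minor of $M+\tau M'$ has a non-zero coefficient of $\tau^k$.
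\end{proof}

We also use a version of Castelnuovo's argument with pairs of hyperplanes.

\begin{lemma}\label{square}
If $L$ is a code on $T$ with $2\rk_LI>|I|$ for all non-empty $I\subseteq T$, then $L^2=\F^T$.
\end{lemma}
\begin{proof}
Fix $p\in T$. Modulo the vector indexed by $p$, each $I\subseteq T\setminus\{p\}$ has rank at least $|I|/2$. By the Rado--Horn theorem~\cite{Horn}, a finite family of vectors with this property is a union of two independent sets. Hence there are two words, both equal to $1$ at $p$, whose product is $\one_{\{p\}}$.
\end{proof}

\section{Constructing the curve}\label{sec:curve}

For codes $B,C$ on $E$, we regard $V=B\oplus C$ as a space of functions $E\to\F^2$, and define
\[
(\beta,\gamma)\wedge(\beta',\gamma')=\beta\gamma'-\gamma\beta'\in BC .
\]

\begin{prop}\label{core}
Let $g\ge0$ and $K\ge9g+3$. Let $A,B,C$ be codes on $E$, of dimensions $d_A,d_B,d_C$, with $A\perp BC$ and $|E|\le d_A+d_B+d_C-1+g$. Let $S^*\subseteq X\subseteq E$ with $|S^*|=4g+1$, and assume the following.
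\begin{enumerate}[(a)]
\item $A$ is $K$-linked on $X$, and $B$ is $K$-heavy on $X$.
\item $B$ and $C$ restrict onto $\F^{S^*}$, and $B(-S^*)$ has no common zero outside $S^*$.
\item For every $S\subseteq S^*$ and general $v\in V(-S)$, the only $v'\in V(-S)$ with $v\wedge v'=0$ are the multiples of $v$.
\end{enumerate}
Then the vectors of $A$ indexed by $X$ are $g$-near a curve.
\end{prop}

\begin{proof}
We use two claims. In the first, $W_1$ plays the role of a space of rational functions with poles on $T$, and $\rho$ records their residues.

\begin{claim}\label{algebra}
There are sets $\emptyset\ne T\subseteq S\subseteq S^*$, an integer $0\le\nu\le g$ with $|S\setminus T|\le g+2\nu$, codes $W_1,N_0$ on $E'=E\setminus S$, and linear maps $\rho:W_1\to\F^T$ and $\sigma:N_0\to\F^T$ such that:
\begin{enumerate}[(i)]
\item $1\in W_1$, $\rho(1)=0$ and $\rho(W_1)^2=\F^T$. Also $W_1\beta\subseteq B|_{E'}$ for some $\beta$ that is nowhere zero on $E'$.
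\item For $\alpha\in A$ we have $\alpha|_{E'}\in N_0$ and $\sigma(\alpha|_{E'})=\alpha|_T$.
\item For $w_i\in W_1$ and $\alpha_i\in N_0$, we have $\sum_iw_i\alpha_i\in N_0$ if and only if $\sum_i\rho(w_i)\sigma(\alpha_i)=0$.
\item $\dim N_0+|T|-\dim\rho(W_1)\le d_A+g-\nu$.
\end{enumerate}
\end{claim}

Put $J=S\setminus T$. Each $q\in X\setminus J$ defines a point $\ell_q\in\PP(N_0^*)$, namely evaluation at $q$ if $q\in E'$, and the $q$-th coordinate of $\sigma$ if $q\in T$. By (ii), the linear projection $\PP(N_0^*)\dashrightarrow\PP(A^*)$ sends $\ell_q$ to the point of $A$ indexed by $q$. Define the \emph{cost} of an irreducible curve to be its degree, and the cost of a projective subspace to be its dimension.

\begin{claim}\label{geometry}
The points $\ell_q$ lie in a connected union of finitely many \emph{pieces}, of total cost at most $d_A-1+g-\nu$. Each piece is a point, an irreducible curve, or a projective subspace that annihilates $w\ker\sigma$ for some non-zero $w\in W_1$.
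\end{claim}

We first deduce the proposition. Assign each $q\in X\setminus J$ to one piece containing $\ell_q$, and choose a tree on the set of pieces in which adjacent pieces meet. A subtree of cost $c$ spans a projective space of dimension at most $c$. The indices assigned to it therefore have $A$-rank at most $c+1$.

Deleting an edge divides $X\setminus J$ into sets $F,F'$ with
\[
\rk_AF+\rk_A(F'\cup J)-d_A\le(g-\nu+1)+(g+2\nu)\le3g+1<K .
\]
By (a), one of $F,F'$ has at most $3g+1$ elements. Direct every edge away from such a side, and let the piece $\Gamma$ be a sink. Each branch at $\Gamma$ carries at most $3g+1$ indices, and these are independent in $A$. So a branch of cost $c\ge1$ carries at most $c+1\le2c$ indices. A branch of cost $0$ is a single point of $\Gamma$.

The branches have total cost at most $g-\nu$. Otherwise, delete a minimal family of branches of total cost greater than $g-\nu$. Together with $J$, this removes at most
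\[
2(g-\nu)+(3g+1)+(g+2\nu)=6g+1\le K
\]
indices, so the remaining indices have rank $d_A$. But the remaining tree has cost at most $d_A-2$, a contradiction.

It follows that $\ell_q\in\Gamma$ for all but $|J|+2(g-\nu)\le3g$ indices $q\in X$. These indices have rank $d_A$, so $\Gamma$ is not a point. Suppose that $\Gamma$ annihilates $w\ker\sigma$ with $w\neq0$. For $q\in X\setminus S$, some $\alpha\in A(-T)$ has $\alpha(q)\ne0$, because $|T|+1\le K$. Hence $w(q)=0$ whenever $q\in X\setminus S$ and $\ell_q\in\Gamma$. Then $w\beta$ extends to a non-zero word of $B$ that is non-zero at no more than $3g+|S|\le K$ points of $X$, contradicting (a). So $\Gamma$ is a curve, and its projection to $\PP(A^*)$ is the required one. It remains to prove the claims.

\begin{proof}[Proof of Claim~\ref{algebra}]
\renewcommand\qedsymbol{$\triangle$}
\emph{Step 1: the space of functions.}
Let $P=A^\perp$. For $S\subseteq S^*$, take a general $v=(\beta,\gamma)\in V(-S)$, and put
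\[
U=v\wedge V,\qquad r(S)=\dim U,\qquad s(S)=r(S)+|S|-(d_B+d_C-1).
\]
By (b), $\beta$ is nowhere zero on $E'=E\setminus S$, and $P\supseteq BC$ restricts onto $\F^S$. Since $U\subseteq P(-S)$, we get $r(S)\le|E|-d_A-|S|$, and so $s(S)\le g$.

The set $S$ is independent in $A$, so no non-zero word of $P$ is supported on $S$. We identify $P$ with its restriction to $E'$. For $y\in P$ and $p\in S$, we write $y(p)$ for the value of the unique extension. No non-zero $v'\in V$ is supported on $S$ either, since then $v'\wedge V=0$, contrary to (b).

If $v\wedge v'=0$, then $v'=wv$ on $E'$ for a function $w$, which determines $v'$. Write $v'=v_w$, and let $W\subseteq\F^{E'}$ be the space of these functions. Then
\[
1\in W,\qquad\dim W=|S|+1-s(S),\qquad w(v\wedge v')=v_w\wedge v'\in P\quad(v'\in V).
\]
The word $v_w\wedge v_{w'}\in P$ vanishes on $E'$, and hence
\begin{equation}\label{isotropic}
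v_w\wedge v_{w'}=0\qquad(w,w'\in W).
\end{equation}
Thus for each $p\in S$ there are $0\ne\xi_p\in\F^2$ and a linear form $\rho_p$ with $v_w(p)=\rho_p(w)\xi_p$. By (c), the kernel of $\rho=(\rho_p)_{p\in S}$ consists of the constants. So $\dim\rho(W)=|S|-s(S)$, and in particular $s(S)\ge0$. The formula $\partial_p(v\wedge v')=\xi_p\wedge v'(p)$ gives a well-defined linear form on $U$, and
\begin{equation}\label{residue}
(wu)(p)=\rho_p(w)\,\partial_p(u)\qquad(w\in W,\ u\in U).
\end{equation}

\emph{Step 2: the choice of $S$.}
Among the subsets of $S^*$ that maximize $|S|+s(S)$, fix an inclusion-minimal one, and put $s=s(S)$. Then
\[
|S|\ge4g+1-s,\qquad r(S\setminus\{p\})\le r(S)+1\quad(p\in S).
\]
For $v'\in V$, consider the map $W\to P/U$ given by $w\mapsto v_w\wedge v'$. By Lemma~\ref{perturb}, it is zero if $v'$ vanishes on $S$, and has rank at most one if $v'$ vanishes on $S\setminus\{p\}$. For $f\in\F^2$, choose $v_{p,f}\in V$ equal to $f$ at $p$ and to zero on the rest of $S$, and let $\phi_{p,f}$ be the corresponding map. It is linear in $f$, and
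\begin{equation}\label{expand}
v_w\wedge v'\equiv\sum_{p\in S}\phi_{p,v'(p)}(w)\pmod U .
\end{equation}

Let $S_+=\{p\in S:\rho_p\ne0\}$ and $S_0=S\setminus S_+$, so that $|S_0|\le s$. Take $p\in S_+$ and $f$ with $\xi_p\wedge f=1$. The value of $\phi_{p,f}(w)$ at $p$ is $\rho_p(w)$. As $\phi_{p,f}$ has rank one, it factors through $\rho_p$. The same holds for $f+\xi_p$. Therefore
\[
\phi_{p,f}(w)\equiv\rho_p(w)\mu_p,\qquad\phi_{p,\xi_p}(w)\equiv\rho_p(w)\eta_p
\]
for some $\mu_p,\eta_p\in P$, where $\mu_p|_S=\one_{\{p\}}$.

For $q\in S_0$, the values of $\phi_{q,f}$ vanish on $S$. A linear space of maps of rank at most one has either a common kernel of codimension at most one, or a common image of dimension at most one. Call $q$ of \emph{kernel type} if the first alternative holds for the maps $\phi_{q,f}$, and of \emph{image type} otherwise. For $I\subseteq S_+$, let $W_I$ consist of the $w\in W$ killed by $\rho_p$ for all $p\in I$, and by all $\phi_{q,f}$ with $q$ of kernel type. For each $q$ of image type choose a general $f_q$, so that
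\begin{equation}\label{imagetype}
\phi_{q,f}(W_I)\subseteq\phi_{q,f_q}(W_I)\qquad\text{for all $f$ and $I$},
\end{equation}
and put $u_q=v\wedge v_{q,f_q}$. Let
\[
W'=\{w\in W_\emptyset: wu_q\in U\text{ for all $q$ of image type}\}.
\]
This space contains $1$ and has codimension at most $|S_0|$ in $W$.

\emph{Step 3: the choice of $T$.}
Let $\rk$ denote the rank function of the code $\rho(W')$ on $S_+$. Then $\rk S_+\ge|S_+|-s$, and $|S_+|\ge4g+1-2s>2s$. Hence $|S_+|-2\rk S_+<0$. Fix an inclusion-maximal set $I\subseteq S_+$ among those maximizing $|I|-2\rk I$, and put
\[
T=S_+\setminus I,\qquad W_1=W'\cap W_I,\qquad\nu=|I|-\rk I .
\]
The maximum is non-negative, so $T\ne\emptyset$ and $|I|\le2\nu$. Thus $|S\setminus T|\le g+2\nu$. We regard $\rho(W_1)$ as a code on $T$. It satisfies
\begin{equation}\label{codim}
0\le|T|-\dim\rho(W_1)=|S_+|-\rk S_+-\nu\le s-\nu ,
\end{equation}
which gives $\nu\le g$. In this code a non-empty $I'\subseteq T$ has rank $\rk(I\cup I')-\rk I>|I'|/2$. So $\rho(W_1)^2=\F^T$ by Lemma~\ref{square}, and (i) holds.

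By~\eqref{isotropic} and~\eqref{expand}, $\sum_{p\in T}\rho_p(w)\rho_p(w')\eta_p\in U$ for all $w,w'\in W_1$. It follows that $\eta_p\in U$ for every $p\in T$. Define
\[
U_1=U+\sum_{q\text{ of image type}}W_Iu_q\ \subseteq P(-S),\qquad Q=U_1\oplus\spn\{\mu_p:p\in T\}.
\]
Now~\eqref{expand} and~\eqref{imagetype} give $W_IU\subseteq Q$. Since $W_1u_q\subseteq U$, we obtain
\[
W_1U_1\subseteq W_IU\subseteq Q .
\]

For $p\in T$, the form $\partial_p$ extends to $U_1$ in such a way that~\eqref{residue} holds on $W_1\times U_1$. To see this, it suffices to check that $(ww'u_q)(p)=0$ whenever $w\in W_1$, $\rho_p(w)=0$ and $w'\in W_I$. Choose $z\in W_1$ with $\rho_p(z)\ne0$. Both $wu_q$ and $zu_q$ lie in $U$, so
\[
\rho_p(z)\,\partial_p(wu_q)=(zwu_q)(p)=\rho_p(w)\,\partial_p(zu_q)=0 .
\]
Hence $\partial_p(wu_q)=0$, and~\eqref{residue} gives $(w'wu_q)(p)=0$, as required. Note also that $(\partial_p)_{p\in T}$ maps $U_1$ onto $\F^T$, by (b).

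\emph{Step 4: duality.}
Let $N_0$ be the orthogonal complement of $U_1$ in $\F^{E'}$, and put $\sigma(\alpha)_p=-\langle\alpha,\mu_p\rangle$, with the pairing taken over $E'$. Then (ii) follows from $A\perp P$. For $w\in W_1$, $\alpha\in N_0$ and $u\in U_1$, we have $wu\in Q$, and so
\[
\langle w\alpha,u\rangle=\langle\alpha,wu\rangle=-\sum_{p\in T}\rho_p(w)\,\sigma(\alpha)_p\,\partial_p(u).
\]
This proves (iii). Finally, $\dim N_0\le|E|-|S|-r(S)\le d_A+g-s$, and adding~\eqref{codim} proves (iv).
\end{proof}

\begin{proof}[Proof of Claim~\ref{geometry}]
\renewcommand\qedsymbol{$\triangle$}
\emph{Step 1: commuting operators.}
Since $\rho(W_1)^2=\F^T$, we can fix $z\in W_1$ with $\rho(z)$ nowhere zero, and the functions $\rho(w)/\rho(z)$ separate the points of $T$. The map $\sigma$ is onto by (a) and (ii). Write $N_0=N_{-1}\oplus H$, where $N_{-1}=\ker\sigma$. By (iii),
\[
W_1N_{-1}\subseteq N_0,\qquad W_1N_0=N_0\oplus zH .
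\]
Let $\N$ be the $\F[t]$-module generated by the vector space $N_0$, subject to $t\alpha=z\alpha$ for $\alpha\in N_{-1}$. Comparing leading coefficients shows that
\[
\N=N_0\oplus tH\oplus t^2H\oplus\cdots .
\]
Let $N_k$ be the sum of the terms of degree at most $k$. For $k\ge0$, identify $N_k/N_{k-1}$ with $\F^T$ by $t^k\alpha\mapsto\rho(z)^k\sigma(\alpha)$. Substituting $z$ for $t$ defines a map $\ev:\N\to\F^{E'}$, which identifies $N_1$ with $W_1N_0$.

For $w\in W_1$, multiplication by $w$ is a map $N_0\to N_1$. It respects the defining relations: for $\alpha\in N_{-1}$, the elements $t(w\alpha)$ and $w(z\alpha)$ lie in $N_1$ and have the same image under $\ev$. It therefore extends to an $\F[t]$-linear operator $\hat w$ on $\N$, with $\ev\circ\,\hat w=w\cdot\ev$. By (iii), the induced map $N_k/N_{k-1}\to N_{k+1}/N_k$ is multiplication by $\rho(w)$. Consequently, a commutator $[\hat w,\hat w']$ maps $N_0$ into $N_1\cap\ker\ev=0$, and so it vanishes.

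The operators $\hat w$ thus generate a commutative algebra $\OO$. It contains $\hat z=t$ and is finite over $\F[t]$, so $\dim\Spec\OO\le1$. Let $h$ be the number of connected components of $\Spec\OO$.

\emph{Step 2: a colength bound.}
Every idempotent $\iota\in\OO$ preserves $N_0$. Suppose not, and let $k\ge1$ be minimal with $\iota N_0\subseteq N_k$. For $\alpha\in N_{-1}$ we have $t\iota\alpha=\iota(z\alpha)\in N_k$, so $\iota\alpha\in N_{k-1}$. Hence $\iota$ induces maps $D_i:N_i/N_{i-1}\to N_{i+k}/N_{i+k-1}$ for $i\ge0$, with $D_0\ne0$ and $D_{i+1}\rho(w)=\rho(w)D_i$. Then $D_0$ commutes with all $\rho(w)/\rho(z)$, so it is diagonal, and $D_i=D_0$ for all $i$. As $D_0^2\ne0$, we get $\iota^2N_0\not\subseteq N_{2k-1}$, contradicting $\iota^2=\iota$.

Let $\alpha\in N_0$ be general. Applying the primitive idempotents to $\alpha$ gives $\dim(\OO\alpha\cap N_0)\ge h$. The image of $\OO\alpha\cap N_k$ in $N_k/N_{k-1}$ contains $\rho(W_1)^k\sigma(\alpha)$, which is all of $\F^T$ for $k\ge2$. By (iv),
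\begin{equation}\label{colength}
\dim\N/\OO\alpha\le(\dim N_0-h)+(|T|-\dim\rho(W_1))\le d_A+g-\nu-h .
\end{equation}

\emph{Step 3: the pieces.}
For a maximal ideal $\mathfrak m$ of $\OO$, the space $\N/\mathfrak m\N$ is a non-zero quotient of $N_0$. It defines a projective subspace $\Lambda_{\mathfrak m}\subseteq\PP(N_0^*)$. This subspace annihilates $wN_{-1}$, where $w=z-c\ne0$ and $c$ is the scalar with $t-c\in\mathfrak m$. We have
\begin{equation}\label{fibres}
\sum_{\mathfrak m}\dim\N/(\mathfrak m\N+\OO\alpha)\le\dim\N/\OO\alpha ,
\end{equation}
so all but finitely many $\Lambda_{\mathfrak m}$ are points.

The algebraic set $\Xi=\{(\mathfrak m,\ell):\ell\in\Lambda_{\mathfrak m}\}$ is proper over $\Spec\OO$, with non-empty connected fibres. So it has $h$ connected components. Each irreducible component of $\Xi$ is either a fibre, or a curve that maps generically bijectively to a component of $\Spec\OO$. Take as pieces the closures of the images of these components in $\PP(N_0^*)$.

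A fibre contributes at least $\dim\Lambda_{\mathfrak m}$ to the left side of~\eqref{fibres}. Suppose a component of the second kind has as its image a curve of degree $c$. The general hyperplane defined by $\alpha$ meets this curve in $c$ distinct points, which avoid any prescribed finite set. They give $c$ further non-zero terms of~\eqref{fibres}, belonging to this component alone. By~\eqref{colength}, the total cost is at most $d_A+g-\nu-h$. Adding at most $h-1$ lines makes the union connected.

\emph{Step 4: the points.}
For $q\in X\setminus S$, the $q$-th coordinate of $\ev$ is a joint eigenfunctional of $\OO$. So $\ell_q$ lies in some $\Lambda_{\mathfrak m}$.

For the points of $T$, consider
\[
R_\tau=N_0/\{\alpha-\tau z\alpha:\alpha\in N_{-1}\},\qquad\tau\in\F .
\]
Near $\tau=0$ the natural map $H\to R_\tau$ is an isomorphism. Moreover, $R_0=\F^T$, and $R_\tau=\N/(t-\tau^{-1})\N$ for $\tau\ne0$. If $\alpha\in H$ and $w\alpha=\alpha_0+z\alpha_1$ with $\alpha_0\in N_0$ and $\alpha_1\in H$, then $\tau\hat w$ sends $\alpha$ to $\tau\alpha_0+\alpha_1$ in $R_\tau$. The matrix of $\tau\hat w$ is therefore regular at $\tau=0$, where it is multiplication by $\rho(w)/\rho(z)$.

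For general $w$ this diagonal matrix has distinct eigenvalues. So the eigenlines of the transpose form an unramified cover of a neighbourhood of $\tau=0$. For $\tau\ne0$ they are joint eigenlines of the commutative algebra $\OO$, and hence lie in the pieces. For $\tau=0$ they are the points $\ell_p$ with $p\in T$. The pieces are closed, so they contain these points too.
\end{proof}
This completes the proof of Proposition~\ref{core}.
\end{proof}

\section{Proving the stable splitting theorem}\label{sec:main}

We now verify the hypotheses of Proposition~\ref{core}. We allow $X\ne E$, because in Section~\ref{sec:unique} nothing will be known about the competing decomposition.

\begin{lemma}\label{giant}
Let $L$ be $K$-linked on $X$, and let $S\subseteq X$ and $k\ge0$ satisfy $|S|+k<K$. Suppose that $E\setminus S$ is partitioned into sets $F_i$ with
\[
\sum_i\rk_{L(-S)}F_i\le\dim L(-S)+k .
\]
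Then some $F_i$ contains all but at most $k$ points of $X\setminus S$.
\end{lemma}
\begin{proof}
We have $|X\setminus S|\ge\dim L(-S)+K$, so some $G=F_i\cap X$ is dependent in $L(-S)$. Hence $|G\cup S|>K$. With $G'=X\setminus(G\cup S)$, the hypothesis gives
\[
\rk_L(G\cup S)+\rk_L(G'\cup S)\le\dim L+|S|+k<\dim L+K .
\]
Since $L$ is $K$-linked on $X$, this forces $|G'|<K$. Then $G\cup S$ has full rank, so $\rk_L(G'\cup S)\le|S|+k<K$. Thus $G'\cup S$ is independent, and $|G'|\le k$.
\end{proof}

\begin{lemma}\label{verify}
Let $m\ge3$, $g\ge0$ and $K=9g+3$. Let $(L_0,\dots,L_m)$ be an irreducible relation of excess at most $g$. Suppose that $L_0$ is $K$-heavy on $X$, and that $L_1,\dots,L_m$ are $K$-linked on $X$. Consider either of the following cases:
\begin{enumerate}[(I)]
\item $X=E$, and $A=L_i$, $B=L_1L_3\cdots L_{i-1}$, $C=(AB)^\perp$ for some $3\le i\le m$, where $B=L_1$ if $i=3$;
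\item $A=L_3$, $B=L_1$, $C=L_0L_2L_4\cdots L_m$.
\end{enumerate}
Then conditions (a)--(c) of Proposition~\ref{core} hold for some $S^*\subseteq X$ of size $4g+1$, and for all of its subsets.
\end{lemma}
\begin{proof}
Condition (a) is given in case (II). In case (I), multiplying a non-zero word of $B$ by a nowhere zero word of $C$ gives a dependency among the vectors of $A$. Its support has more than $K$ elements, so (a) holds.

Let $S\subseteq X$ with $|S|\le5g+1$. Replace $L_1$ by $L_1(-S)$, and partition $E\setminus S$ into minimal non-empty null sets $F_i$ of the new relation. Then
\[
\bigoplus_i\one_{F_i}L_1(-S)\subseteq\tilde L_1(-S),
\]
and the right side has dimension at most $\dim L_1(-S)+g$ by Lemma~\ref{enlarge}. By Lemma~\ref{giant}, one part $G$ contains all but at most $g$ points of $X\setminus S$. By heaviness, all the codes restrict injectively to $G$. Put $D=E\setminus(S\cup G)$. The new relation, restricted to $G$, is irreducible and has excess at most $g-|D|$. In particular $|D|\le g$. Note that $D$ contains every common zero of $L_1(-S)$ outside $S$.

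\emph{Condition (b).}
Call $S$ \emph{closed} if $L_1(-S)$ has no common zero outside $S$. The empty set is closed. Suppose that $S\subseteq X$ is closed and $|S|\le4g$, and take $g+1$ points $q\in X\setminus S$. If no set $S\cup\{q\}$ is closed, then each $q$ is parallel, in the code $L_1(-S)$, to some $y_q\ne q$. Any $K$ points of $X$ are independent in $L_1$, so the $y_q$ are distinct and lie outside $X$. Adding all $g+1$ points to $S$ then produces $g+1$ further common zeros, contradicting $|D|\le g$. So we can build a closed set $S^*\subseteq X$ of size $4g+1$, one point at a time. The codes $B$ and $C$ contain multiples of $L_1$ and $L_2$, respectively, by nowhere zero words. Hence (b) holds for $S^*$, and therefore for its subsets.

\emph{Condition (c).}
Let $S\subseteq S^*$, and let $G$ and $D$ be as above. We have
\begin{equation}\label{Gnull}
\one_G\perp A\,B(-S)\,C .
\end{equation}
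In case (II), this says that $G$ is null. In case (I), $D$ is null, is independent in $L_2$, and contains no common zero of $L_1(-S)$. So $D$ is empty, and~\eqref{Gnull} follows from $A\perp BC$.

Take a general $v=(\beta,\gamma)\in V(-S)$. The solutions $v'\in V(-S)$ of $v\wedge v'=0$ have the form $wv$, where $w$ ranges over a space $W_0$ of functions on $E\setminus S$. By Lemma~\ref{perturb}, the space $v\wedge V(-S)$ is stable under multiplication by $W_0$. It is then stable under $\one_F$ for every joint level set $F$ of $W_0$. For each of the finitely many sets $F$, the condition $\one_F(v\wedge V(-S))\subseteq B(-S)C(-S)$ is linear in $v$. Since $v$ is general, every level set $F$ satisfies
\[
\one_FB(-S)C(-S)\subseteq B(-S)C(-S).
\]
Combining this with~\eqref{Gnull}, we get
\[
\one_{F\cap G}\perp L_0\,L_1(-S)\,L_2(-S)\,L_3\cdots L_m .
\]
Lemma~\ref{enlarge}(2), applied to the relation on $G$, now gives
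\[
\sum_F\rk_{L_2(-S)}F\le|D|+\sum_F\rk_{L_2(-S)}(F\cap G)\le\dim L_2+g .
\]
Apply Lemma~\ref{giant} with $k=|S|+g$, which is allowed since $2|S|+g\le9g+2<K$. Some level set $F$ contains all but at most $k$ points of $X\setminus S$. If $w\in W_0$ takes the value $c$ on $F$, then $(w-c)\beta\in B(-S)$ is non-zero at fewer than $K$ points of $X$. By (a) it is zero, so $w$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $E$ is connected, and identify it with its index set. Let $L_j$ be the code of $Z_j$, and let $L_0=(L_1\cdots L_m)^\perp$. A set $F$ is null exactly when $\one_FL_0\subseteq L_0$, so the relation is irreducible. Its excess is at most $g$, because $\dim L_0=n-\dim\spn E$. Any $K=9g+3$ members of $E$ are independent, so $L_0$ is $K$-heavy on $E$.

Put $\Pi_2=L_1$, and for $3\le i\le m$ put
\[
\Pi_i=\Pi_{i-1}L_i,\qquad g_i=\dim\Pi_i-\dim\Pi_{i-1}-d_i+1 .
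\]
Lemma~\ref{enlarge}(3) gives $g_i\ge0$ and $\dim\spn E\ge\dim\Pi_m+d_2-1$. Hence $\sum_{i\ge3}g_i\le g$. The codes $A=L_i$, $B=\Pi_{i-1}$ and $C=\Pi_i^\perp$ satisfy $n=d_A+d_B+d_C-1+g_i$. By case (I) of Lemma~\ref{verify}, Proposition~\ref{core} applies with $g_i$ in place of $g$. So $Z_i$ is $g_i$-near a curve.

This holds for every ordering of the subsystems. Let $\Gamma_j$ have the least degree among the irreducible curves containing all but at most $3g$ points of $Z_j$. Then~\eqref{degrees} follows.
\end{proof}

\section{Generalizing the Lovitz--Petrov criterion}\label{sec:unique}

\begin{proof}[Proof of Theorem~\ref{unique}]
Suppose that $\sum_{a\in[n]}x_a=\sum_{b\in[r]}y_b$, where $r\le n$ and the $y_b$ are product tensors. Partition the terms $x_a$ and $-y_b$ into minimal vanishing subsums. Consider a part $E$, consisting of the $x_a$ with $a\in S$ and the $-y_b$ with $b\in R$. We show that $|S|\ge\max\{2,|R|\}$ is impossible.

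Assume this inequality. Apply a general projection onto $\spn Z_j^S$ in each subsystem. No proper subsum becomes zero. Indeed, a non-zero tensor is detected by some $f_1\otimes\dots\otimes f_m$ with each $f_j$ non-zero on $\spn Z_j^S$, and it survives projections whose kernels lie in the $\ker f_j$. Let $L_1,\dots,L_m$ be the codes of the projected vectors, and let $L_0$ be the constants. This is an irreducible relation of excess at most $g_S$, so $g_S\ge0$.

By hypothesis, case (II) of Lemma~\ref{verify} applies with $X=S$ and $g=g_S$. Lemma~\ref{enlarge}(3) gives $|E|\le d_A+d_B+d_C-1+g_S$. By Proposition~\ref{core}, $Z_3^S$ is $g_S$-near a curve. The same holds for every subsystem by symmetry, contrary to the hypothesis.

Every part has at least two terms, so each part with $|S|\ge|R|$ has $|S|=|R|=1$. Since $r\le n$, there are no other parts, and the two decompositions agree.
\end{proof}

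\begin{proof}[Proof of Corollary~\ref{general}]
Here $g_S$ is a convex function of $|S|$. It is negative at $|S|=2$, and equals $g-2k$ when $|S|=n-k$ with $k\le9g+3$. So $g_S\ge0$ and $|S|\ge2$ force $k\le g/2$. In that case $Z_j^S$ is $(9g_S+3)$-linked. If it is $g_S$-near a curve, then $Z_j$ is $g$-near that curve, because $3g_S+k\le3g$. Now apply Theorem~\ref{unique}.
\end{proof}

\begin{cor}[A criterion using only ranks]\label{ranks}
Let $n\ge2$ and $m\ge3$. Suppose that for every $S$ with $|S|\ge2$ and $g_S\ge0$, all $Z_j^S$ are $(9g_S+3)$-linked, and there are $j\in[m]$ and $F\subseteq S$ with
\[
d_j^F<d_j^S\qquad\text{and}\qquad|F|-d_j^F>4g_S .
\]
Then $\sum_ax_a$ is a unique tensor rank decomposition.
\end{cor}
\begin{proof}
Extending $F$, we find a hyperplane containing more than $d_j^S-1+4g_S$ points of $Z_j^S$, and these points are distinct. An irreducible curve through all but $3g_S$ points of $Z_j^S$ does not lie in this hyperplane, because $Z_j^S$ is $(9g_S+3)$-linked. So its degree exceeds $d_j^S-1+g_S$.
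\end{proof}

\begin{example}\label{ex}
Let $m=3$, $g\ge0$, $d\ge28g+9$ and $2n=3d-1+g$. Put $k=10g+4$, and fix $F_0\subseteq[n]$ of size $15g+5$. Suppose that in all three subsystems
\[
d_j^S=d^S:=\min\bigl\{d,\ |S\setminus F_0|+\min\{k,|S\cap F_0|\}\bigr\}.
\]
This is realized by taking the vectors indexed by $F_0$ general in a $k$-dimensional subspace of $\F^d$, and the others general in $\F^d$. Here $g_{[n]}=g$, so Theorem~\ref{LPunique} does not apply. We check that Corollary~\ref{ranks} does.

Let $|S|\ge2$. If $d^S<d$, then either $d^S=|S|$, or $d^S\ge k$ and $|S|\le d^S+5g+1$. In both cases $g_S=2|S|-3d^S+1<0$. So $g_S\ge0$ forces $d^S=d$, $|S|\ge n-g/2$ and $g_S\le g$.

Partition such an $S$ into $F$ and $F'$. If $d^{F'}=d$, then $d^F+d^{F'}-d\ge\min\{|F|,k\}$. If neither part has rank $d$, then
\[
d^F+d^{F'}-d\ge|S|-(5g+1)-d\ge9g+3 .
\]
So the linkage condition holds. Finally, $F=S\cap F_0$ has $d^F<d$ and $|F|-d^F>4g$.

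Thus \emph{every} decomposition with these ranks is unique. For the same $n$ and $d$, rational normal curves give non-unique decompositions in general position. Lowering the ranks of some subsets has forced uniqueness.
\end{example}

\section{The degree bound is sharp, and linear connectivity is necessary}\label{sec:sharp}

We use the fact that general points of an irreducible projective variety are in general position in its span.

Fix $d\ge9g+3$ and integers $e_j\ge0$ with $e_1=e_2=0$ and $\sum_je_j=g$. Let $L_j$ be a general $d$-dimensional space of polynomials of degree at most $d-1+e_j$, evaluated at the same $n$ general points of $\F$. Then $Z_j$ lies on a curve of degree $d-1+e_j$, and $\dim\spn E\le m(d-1)+1+g$. For large $n$, the set $E$ is connected and each $Z_j$ is $d$-linked. By B\'ezout's theorem, no other irreducible curve of degree at most $d-1+g$ contains $n-3g$ of the points. So~\eqref{degrees} holds with equality for $I=\{3,\dots,m\}$.

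Next, let $g\ge2$ be even, $d=g+2$ and $m=3$. Let $L_1=L_2$ be spanned by the monomials $t^i$ and $t^iu$ with $0\le i<d/2$, evaluated at $n$ general points $(t,u)\in\F^2$, where $n$ is large. Then $\dim L_1L_2=3d-3$. Put $L_3=(L_1L_2)^\perp$. The resulting product tensors sum to zero, and no proper subsum vanishes, because the vectors of $L_1L_2$ are connected. So $E$ is connected, and
\[
\dim\spn E\le n-1=\sum_{j=1}^3(d_j-1)+1+g .
\]
Each $Z_j$ is in general position and is $(g+2)$-linked. But $Z_1$ consists of general points of a surface. A curve of degree at most $d-1+g$ lies in a hypersurface of degree $d-1+g$ that does not contain this surface, and such a hypersurface contains only boundedly many of the points. Hence $Z_1$ is not $g$-near a curve, and Theorem~\ref{main} fails with $g+2$ in place of $9g+3$.

\section{Comparing our results to earlier work}\label{sec:compare}

\subsection{Uniqueness criteria}

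Gubkin~\cite{Gub} answered the question posed in~\cite{LP}, by proving that Condition~U of Domanov and De Lathauwer implies uniqueness. Like the other criteria surveyed in~\cite{LP}, that condition requires the Kruskal ranks to satisfy $\min\{k_2,k_3\}\ge n-d_1+2$ for some ordering of the subsystems. In Example~\ref{ex} all Kruskal ranks equal $10g+4<n-d+2$, so none of these criteria applies.

Sivan~\cite{Siv} gives a polynomial-time decomposition algorithm under the hypothesis of Theorem~\ref{LPunique}. Blomenhofer and Lovitz~\cite{BL} prove that border rank equals rank under Kruskal's condition. Both works strengthen the conclusion within the known range. The criteria in~\cite{DD,KMW} certify uniqueness for generic decompositions with more terms than ours, using further algebraic conditions on the vectors. Our results do not contain those criteria. They instead describe every failure of uniqueness in the range they cover.

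\subsection{Inverse theorems}

For $m=2$, Theorem~\ref{LPsplit} is a form of the Kneser theorem for codes of Mirandola and Z\'emor~\cite{MZ}. Taking $L_3=(L_1L_2)^\perp$ turns Theorem~\ref{main} into an inverse theorem for pairs of codes with $\dim L_1L_2=\dim L_1+\dim L_2-1+g$. For codes whose vectors are in general position, the case $g=0$ is classified in~\cite{MZ}. The case $g=1$, $L_1=L_2$ is treated by Couvreur, Tan{\i}sal{\i} and Z\'emor~\cite{CTZ}. Their conclusions in these cases are finer than ours.

The classical models for such statements are Castelnuovo's lemma and the Eisenbud--Harris conjecture on points in uniform position that impose few conditions on quadrics (see~\cite{Har,Pet}). Angelini, Chiantini and Vannieuwenhoven~\cite{ACV} used Castelnuovo's lemma to study symmetric tensors of order four, one step beyond Kruskal's bound. Theorems~\ref{unique} and~\ref{main} allow every $g$, unrelated subsystems, and vectors far from general position.

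Some ingredients of our proof have precedents. The space $W$ is the intersection that appears in the linear Dyson transform used for Kneser-type theorems~\cite{MZ}. General alternating contractions, related to our map $v\wedge{}\cdot{}$, are used in~\cite{Siv}. The construction of the operators $\hat w$ is in the spirit of flat extension theorems for moment matrices~\cite{LM}.

\subsection{The optimal connectivity}

We lose a constant factor in the connectivity, and we construct the curve one subsystem at a time. The statement suggested by Section~\ref{sec:sharp}, which we have not been able to prove, is the following.

\begin{question}
Does Theorem~\ref{main} hold with $g+3$ in place of $9g+3$? Can $\Gamma_1,\dots,\Gamma_m$ be taken to be the projections of one curve of product tensors containing all but $O(g)$ members of $E$?
\end{question}

\end{document}
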